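\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kk}{{\bf k}}
\newcommand{\vv}{{\bf v}}

\begin{document}

\title{Many-body problem in Kaluza-Klein models with toroidal compactification: how much smearing is necessary?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gravitating bodies in Kaluza-Klein (KK) models with $d$ toroidal extra dimensions. The gravitational tests require tension in the internal space. It has been argued that tension forces the bodies to be uniformly smeared over this space, so that KK modes are absent. We allow an arbitrary conserved internal stress and construct the many-body Lagrange function, including the whole KK tower at first order in $G$. We then find the optimal form of the smearing condition. Under the dominant energy condition, a weakly gravitating body with the far field of General Relativity must extend, on average, along at least $d/2$ internal dimensions. For a static body, each KK harmonic of the density is at most half of the zero mode. Both bounds are attained. We also prove the existence of exact static solutions whose matter occupies an arbitrarily thin neighbourhood of a $\lceil d/2\rceil$-dimensional set. They have nonzero KK modes and agree with the Schwarzschild metric times a flat torus up to exponentially small terms. Hence the gravitational tests exclude neither unsmeared bodies nor KK modes.
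\end{abstract}

\section{Introduction}

Extra spatial dimensions entered physics with the work of Kaluza and Klein \cite{KK}, and they remain central to attempts at unification. Their characteristic signature is the tower of Kaluza-Klein (KK) modes, that is, of fields which vary along the internal space. At short distances these modes add Yukawa terms to Newton's law \cite{ADD,KS}.

Any such model must also pass the gravitational tests at large distances. For toroidal compactification this is a serious requirement, because the size and shape of the torus are massless fields. Eingorn and Zhuk showed that dust in $D$ spatial dimensions gives the parameterized post-Newtonian (PPN) parameter $\gamma=1/(D-2)$ \cite{EZ1}. Agreement with observations is restored by tension in the internal space \cite{EZ2,EZ3}.

The many-body problem for such sources was considered by Chopovsky, Eingorn and Zhuk \cite{CEZ}. They took each internal pressure to be a constant multiple $\omega_A$ of the energy density at every point. They obtained a Lagrange function and found that $\Sigma=\sum_A\omega_A$ must be close to $-d/2$, where $d=D-3$. They also showed that their sources must be uniformly smeared over the torus, and concluded that KK modes are absent. The same conclusion was later reached for Ricci-flat and Einstein internal spaces \cite{CEZ2,CEZ3}.

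Nonuniform objects with tension are known, for example nonuniform black strings and localized black holes \cite{Gubser,HNO}. Their tension is gravitational (see also \cite{Traschen}). Along the known branches, however, it is lower than that of the uniform string of the same mass, so their far field is not that of General Relativity (GR).

The main purpose of this paper is to determine how much smearing the tests really require. We replace the pointwise equation of state of \cite{CEZ} by conservation of energy and momentum and an energy condition. We prove an inequality, Eq.~\eqref{main}, which holds also for time-dependent sources in curved spacetime. It shows that $-\Sigma$ is a sharp lower bound on the mean number of internal dimensions along which a body extends. Thus the required number is $d/2$, rather than $d$. We construct exact solutions of the nonlinear Einstein equation which realize the least possible dimension. We also extend the Lagrange function to unsmeared bodies, and restore a coupling which is missing in \cite{CEZ}.

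Several of our tools come from earlier work. The massless part of the Lagrange function is a case of the tensor-multi-scalar theory of Damour and Esposito-Far\`ese \cite{DEF}. The relation between tension and dimension for branes is familiar from cosmic defects \cite{KT}, and branes wrapped on half of the internal dimensions are familiar from string theory \cite{Strominger}. Qualitative dimension bounds for time-independent divergence-free tensors were proved in \cite{AS,ADHR}. The closest method is that of De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}. They control the entropy of measures obeying a first-order equation by means of the heat flow, the Fisher information and the Hessian inequality \eqref{hess}. We use the same ingredients, and combine them with the energy condition and the time-dependent conservation laws. Our static existence proof follows the strategy of Andersson, Beig and Schmidt for elastic bodies \cite{ABS}.

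In Sec.~2 we obtain the weak field of an unsmeared body. The bounds on smearing are proved in Sec.~3. The Lagrange function is constructed in Sec.~4 and compared with observations in Sec.~5. Exact solutions are given in Sec.~6, and Sec.~7 is a summary.

\section{Metric coefficients in the weak field approximation}

We put $c=1$ and use the signature $(-+\dots+)$. The indices are $i,j,l=0,\dots,D$; $\mu,\nu=1,\dots,D$; $\alpha,\beta=1,2,3$; and $A,B=4,\dots,D$. There is no sum in diagonal components such as $\tau^{AA}$. The external radius vector is ${\bf r}$. The internal coordinates $y^A$ have periods $a_A$, and we set $V=\prod_Aa_A$, $a=\max_Aa_A$. A bar denotes the average over the torus $\mathbb T^d$. The Einstein equation is
\begin{equation}\label{einstein}
R_{ij}=\kappa S_{ij}[T],\qquad S_{ij}[T]=T_{ij}-\frac{g_{ij}T}{d+2},\qquad \kappa=8\pi GV .
\end{equation}

Consider a body at rest which is pressureless in the external space. Its nonzero energy-momentum components are
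\begin{equation}\label{source}
T^{00}=\frac mV\,\rho(y)\,\delta({\bf r}),\qquad
T^{AB}=-\frac mV\,\tau^{AB}(y)\,\delta({\bf r}),\qquad \bar\rho=1 .
\end{equation}
We call $(\rho,\tau)$ the profile of the body. It may contain delta functions. The weak energy condition means $\rho\ge0$ and $\tau\le\rho I$, where $I$ is the unit matrix. The dominant energy condition (DEC) means $-\rho I\le\tau\le\rho I$. The mean equation of state is described by
\begin{equation}
\omega=-\bar\tau,\qquad \Sigma=\tr\omega,\qquad \sigma=\omega+\tfrac12I,\qquad \varepsilon=\tr\sigma=\Sigma+\tfrac d2 .
\end{equation}
The sources of \cite{CEZ} are the special case $\tau^{AB}=-\omega_A\delta^{AB}\rho$.

Write $g_{ij}=\eta_{ij}+h_{ij}$. In the harmonic gauge the linearized equation is $\triangle h_{ij}=-2\kappa S_{ij}$. We expand $\rho=\sum_\kk\rho_\kk e^{{\rm i}\kk y}$, where $k_A\in2\pi\mathbb Z/a_A$ and $k=|\kk|$, and similarly for $\tau$. With
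\begin{equation}
\theta=\frac{\rho+\tr\tau}{d+2},\qquad Y_\kk=\frac{e^{{\rm i}\kk y-kr}}{r},
\end{equation}
the decaying solution is
\begin{equation}\label{metric}
\begin{gathered}
h_{00}=4Gm\sum_\kk(\rho_\kk-\theta_\kk)Y_\kk,\qquad
h_{\alpha\beta}=4Gm\,\delta_{\alpha\beta}\sum_\kk\theta_\kk Y_\kk,\\
h_{AB}=4Gm\sum_\kk(\theta_\kk\delta^{AB}-\tau^{AB}_\kk)Y_\kk .
\end{gathered}
\end{equation}
For $r\gg a$ only the term $\kk=0$ survives:
\begin{equation}\label{far}
\begin{gathered}
h_{00}=\frac{2Gm}r\Big(1+\frac{2\varepsilon}{d+2}\Big),\qquad
h_{\alpha\beta}=\frac{2Gm}r\Big(1-\frac{2\varepsilon}{d+2}\Big)\delta_{\alpha\beta},\\
h_{AB}=\frac{4Gm}r\Big(\sigma_{AB}-\frac{\varepsilon\,\delta_{AB}}{d+2}\Big).
\end{gathered}
\end{equation}
This is the field of GR, with an unperturbed torus, exactly when $\sigma=0$. We call such a body \emph{balanced}. The condition involves only the average $\bar\tau=I/2$.

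\section{Gauge conditions and smearing}

The trace reverse of $h_{ij}$ equals $-2\kappa\triangle^{-1}T_{ij}$. Hence \eqref{metric} satisfies the harmonic gauge condition if and only if
\begin{equation}\label{div}
\partial_B\tau^{AB}=0 .
\end{equation}
For the sources of \cite{CEZ} this reads $\omega_A\partial_A\rho=0$ for each $A$, which is their smearing condition. We now find what it implies in general.

\medskip\noindent{\it Amplitudes of the KK modes}\medskip

Let $\kk\ne0$ and $e=\kk/k$. By the weak energy condition, $\rho-\tau^{AB}e_Ae_B\ge0$. By \eqref{div}, the Fourier coefficient of this function at $\kk$ is just $\rho_\kk$. No Fourier coefficient of a nonnegative function exceeds its mean, so
\begin{equation}\label{amp}
|\rho_\kk|\le1+\omega^{AB}e_Ae_B .
\end{equation}
Conversely, take any $\nu(y)\ge0$ with $\bar\nu=1$. The profile
\begin{equation}\label{half}
\rho=\tfrac12+\tfrac12\nu(y),\qquad \tau=\tfrac12I
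\end{equation}
is balanced and satisfies \eqref{div} and the DEC. Therefore, \emph{a balanced static body has $|\rho_\kk|\le1/2$ for all $\kk\neq0$, and $\nu=V\delta(y)$ gives equality for all these modes at once.} For $d=1$, Eq.~\eqref{div} makes $\tau$ constant, so \eqref{half} is the general balanced profile.

For $d>1$ there are many other profiles. Given numbers $0\le u_A\le1$, put
\begin{equation}\label{product}
\rho=\prod_A\rho_A,\qquad \tau^{AB}=\delta^{AB}u_A\prod_{C\ne A}\rho_C,\qquad
\rho_A=u_A+(1-u_A)a_A\delta(y^A).
\end{equation}
This satisfies \eqref{div} and the DEC, with $\omega={\rm diag}(-u_A)$. Expanding the product gives a collection of flat branes wrapped on the coordinate subtori. Their mean dimension, weighted by mass, is $\sum_Au_A=-\Sigma$. We show next that no source is more localized.

\medskip\noindent{\it The entropy inequality}\medskip

Internal motion or gravitational forces might help a body to evade \eqref{div}. We therefore take an arbitrary metric on $[0,t_*]\times\mathbb R^3\times\mathbb T^d$ and a conserved $T^{ij}$ obeying the DEC. We assume that the covectors $dt+e_Ady^A$ are causal for all $|e|\le1$. This holds in flat spacetime. In a weak field it is achieved by rescaling $t$ by a constant factor $1+O(h)$.

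A compactly supported weight $\phi({\bf r})\ge0$ selects the body, or any part of it. Define
\begin{equation}\label{reduce}
\begin{aligned}
(\rho,\;P^A,\;-\tau^{AB})&=C_0\int\phi\,\sqrt{-g}\,(T^{00},\;T^{0A},\;T^{AB})\,d^3r,\\
f^i&=C_0\int\sqrt{-g}\,\big(T^{i\alpha}\partial_\alpha\phi-\phi\,\Gamma^i_{jl}T^{jl}\big)\,d^3r .
\end{aligned}
\end{equation}
Brackets $\langle\cdot\rangle$ denote the average over the torus and over $[0,t_*]$. We assume $\bar\rho(t)>0$ and fix $C_0$ by $\langle\rho\rangle=1$. The equation $\nabla_jT^{ij}=0$ gives exactly
\begin{equation}\label{cons}
\partial_t\rho+\partial_AP^A=f^0,\qquad \partial_tP^A-\partial_B\tau^{AB}=f^A .
\end{equation}
The DEC says that $T^{ij}\xi_i\xi'_j\ge0$ for causal covectors in the same half of the light cone. Choosing the pairs $(dt,\,dt\pm e_Ady^A)$, and then $\xi=\xi'=dt\pm e_Ady^A$, we get
\begin{equation}\label{dec}
|P|\le\rho,\qquad \tau\le\rho I .
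\end{equation}
Finally, let
\begin{equation}
\Sigma=-\langle\tr\tau\rangle,\qquad F^2=\Big\langle\frac{(f^0)^2+f^Af^A}{\rho}\Big\rangle .
\end{equation}
For the source \eqref{source} in flat spacetime, $\Sigma$ has its previous meaning and $F=0$. In a weak field, $F$ is at most of the order of the energy-weighted root mean square of $|\Gamma|+|\nabla\phi|/\phi$.

We now convolve all quantities in \eqref{cons} with the periodic Gaussian of variance $\ell^2$ in each internal direction, and mark the result by a subscript $\ell$. This preserves \eqref{cons}, \eqref{dec} and $\Sigma$. It does not increase $F$, because $f^2/\rho$ is convex. The departure from uniform smearing at resolution $\ell$ is measured by the relative entropy
\begin{equation}
K(\ell)=\big\langle\rho_\ell\ln(\rho_\ell/\bar\rho)\big\rangle\ge0 .
\end{equation}
It vanishes for a uniform body and grows as $d\ln(a/\ell)$ for a point. Since $\partial_\ell\rho_\ell=\ell\,\partial_A\partial_A\rho_\ell$,
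\begin{equation}\label{fisher}
K'(\ell)=-\ell\,\mathcal I,\qquad
\mathcal I=\big\langle|\nabla\rho_\ell|^2/\rho_\ell\big\rangle=-\big\langle\rho_\ell\,\partial_A\partial_A\ln\rho_\ell\big\rangle .
\end{equation}

Extend $\rho$ periodically to $\mathbb R^d$ and differentiate the convolution twice. This gives the flat case of Hamilton's inequality \cite{Hamilton}:
\begin{equation}\label{hess}
\partial_A\partial_B\ln\rho_\ell+\ell^{-2}\delta_{AB}=\ell^{-4}\,{\rm Cov}(z^A,z^B)\ge0 .
\end{equation}
Here the covariance refers to the probability distribution proportional to $e^{-|y-z|^2/2\ell^2}\rho(z)\,d^dz$. Multiplying the trace of \eqref{hess} by $\rho_\ell$, and then using the Cauchy-Schwarz inequality, we find at each time
\begin{equation}\label{rough}
\overline{|\nabla\rho_\ell|^2/\rho_\ell}\le d\,\bar\rho/\ell^2,\qquad
\overline{|\nabla\rho_\ell|}\le\sqrt d\,\bar\rho/\ell .
\end{equation}
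A better bound follows if we contract \eqref{hess} with the nonnegative matrix $\rho_\ell I-\tau_\ell$ instead:
\begin{equation}\label{key}
\mathcal I\le\frac{d+\Sigma}{\ell^2}-J,\qquad J=\big\langle\tau_\ell^{AB}\partial_A\partial_B\ln\rho_\ell\big\rangle .
\end{equation}

If \eqref{div} holds, then $J=0$. In general we use \eqref{cons} and integrate by parts in $y$ and $t$:
\begin{equation}
\begin{aligned}
J&=\big\langle(f_\ell^A-\partial_tP_\ell^A)\,\partial_A\ln\rho_\ell\big\rangle\\
&=\big\langle f_\ell^A\partial_A\ln\rho_\ell\big\rangle
-\frac1{t_*}\Big[\,\overline{P_\ell^A\partial_A\ln\rho_\ell}\,\Big]_0^{t_*}
+\Big\langle\frac{(\partial_t\rho_\ell-f_\ell^0)\,\partial_t\rho_\ell}{\rho_\ell}\Big\rangle .
\end{aligned}
\end{equation}
By \eqref{rough}, the first term is at least $-F\sqrt d/\ell$. For the second we use \eqref{dec}, \eqref{rough} and the bound $\bar\rho(0)+\bar\rho(t_*)\le2+t_*F$, which follows from $\partial_t\bar\rho=\overline{f^0}$. Thus the second term is at least $-(2/t_*+F)\sqrt d/\ell$. Completing the square shows that the third is at least $-F^2/4$. Hence
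\begin{equation}\label{mono}
-K'(\ell)\le\frac{d+\Sigma}\ell+2\sqrt d\,\Big(F+\frac1{t_*}\Big)+\frac{F^2\ell}4 .
\end{equation}
At $\ell=a/2$ the Fourier series gives $\rho_\ell/\bar\rho\le\big(\sum_{n\in\mathbb Z}e^{-\pi^2n^2/2}\big)^d$, so $K(a/2)<0.015\,d$. We integrate \eqref{mono} from $\ell$ to $a/2$. Therefore, \emph{every source described above satisfies, for all $0<\ell\le a/2$,}
\begin{equation}\label{main}
K(\ell)\le(d+\Sigma)\ln\frac a{2\ell}+0.015\,d+\sqrt d\,a\Big(F+\frac1{t_*}\Big)+\frac{a^2F^2}{32}.
\end{equation}
Motion and gravity affect only the additive constant. Their effect is negligible if the torus is small compared with $t_*$ and $1/F$.

\medskip\noindent{\it The number of smeared dimensions}\medskip

Suppose that a fraction $w_n$ of the time-averaged energy lies within a distance $\ell$ of a given $n$-dimensional polyhedron or compact submanifold of the torus, with $\sum_{n=0}^dw_n=1$. Such a neighbourhood can be divided into $O((a/\ell)^n)$ cells of diameter $O(\ell)$. After smoothing, the normalized density from one cell has Shannon entropy at most $d\ln\ell+O(1)$, since the Gaussian maximizes the entropy at fixed variance. The entropy of a mixture is at most the entropy of its weights plus the mean entropy of its components. Hence
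\begin{equation}\label{lower}
K(\ell)\ge\sum_nw_n(d-n)\ln(a/\ell)-O(1).
\end{equation}
Comparing with \eqref{main}, we obtain
\begin{equation}\label{dim}
\sum_nn\,w_n\ge-\Sigma-\frac{C}{\ln(a/\ell)} .
\end{equation}
The constant $C$ depends only on the torus, the given sets and upper bounds for $aF$ and $a/t_*$. The profiles \eqref{product} have $\sum_nnw_n=-\Sigma$. By \eqref{lower}, they also attain \eqref{main} up to an additive constant, for every $-d\le\Sigma\le0$.

Therefore, \emph{in the limit $\ell\to0$ the mean internal dimension of a body with $\Sigma=-d/2$ is at least $d/2$, and this bound is sharp.} In particular, at most half of its mass can be pointlike, and it cannot be concentrated near a polyhedron of dimension less than $\lceil d/2\rceil$.

The static result extends to any closed Riemannian internal space. Let $\nabla_B\tau^{AB}=0$ there, and let the DEC hold. Embed the space isometrically in a Euclidean space \cite{Nash}, and hence in a large flat torus. The ambient divergence of $\tau$ is its contraction with the second fundamental form, which is bounded by a constant times $\rho$. So \eqref{cons} holds with $P=0$, $f^0=0$ and finite $F$. The ambient dimension cancels between \eqref{main} and \eqref{lower}, and \eqref{dim} follows again. For a Ricci-flat internal space the first two formulas in \eqref{far} are unchanged, so $h_{\alpha\beta}=h_{00}\delta_{\alpha\beta}$ again means $\Sigma=-d/2$. The profile \eqref{half} is admissible on any such space. Thus $d/2$ is the sharp value in the setting of \cite{CEZ2} as well.

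\section{Lagrange function for a many-body system}

Consider $N$ bodies with masses $m_p$, positions ${\bf r}_p$ and velocities $\vv_p$. They carry no internal momentum, and their rest-frame profiles $(\rho_p,\tau_p)$ are prescribed solutions of \eqref{div}. We work in the usual formal post-Newtonian expansion. The proofs in Secs.~3 and 6 do not depend on this section.

At first order in $G$ the action of a pair is $\frac12\int T_p^{ij}h_{q\,ij}\,d^{D+1}x$, where $h_q$ is the time-symmetric field of the body $q$. For boosted sources \eqref{source} with four-velocities $U_p,U_q$, the exchange of the mode $\kk$ is weighted by
\begin{equation}
A_{pq}(\kk)+2\rho_{p\kk}\rho_{q\kk}^*\big[(U_p\cdot U_q)^2-1\big],
\end{equation}
where
\begin{equation}\label{Apq}
A_{pq}(\kk)=2\big[\rho_{p\kk}\rho_{q\kk}^*+\tau^{AB}_{p\kk}\tau^{AB\,*}_{q\kk}-(d+2)\,\theta_{p\kk}\theta_{q\kk}^*\big].
\end{equation}
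To second order in the velocities, $(U_p\cdot U_q)^2-1=(\vv_p-\vv_q)^2$, and the two proper times give the factor $1-(v_p^2+v_q^2)/2$. Put $r=r_{pq}=|{\bf r}_p-{\bf r}_q|$ and ${\bf n}=({\bf r}_p-{\bf r}_q)/r$. Expanding the Green function in time derivatives adds to $e^{-kr}/r$ the term
\begin{equation}
(\vv_p\nabla_p)(\vv_q\nabla_q)\frac{e^{-kr}}{2k}
=\frac{e^{-kr}}{2r}\big[\vv_p\vv_q-(1+kr)({\bf n}\vv_p)({\bf n}\vv_q)\big],
\end{equation}
understood as a limit at $k=0$. Collecting these contributions, we get
\begin{equation}\label{pair}
\begin{aligned}
L_{pq}=\frac{Gm_pm_q}r\sum_\kk e^{-kr}\Big\{&A_{pq}(\kk)\Big[1-\frac{v_p^2+v_q^2-\vv_p\vv_q}2-\frac{1+kr}2({\bf n}\vv_p)({\bf n}\vv_q)\Big]\\
&+2\rho_{p\kk}\rho^*_{q\kk}\,(\vv_p-\vv_q)^2\Big\}.
\end{aligned}
\end{equation}
For the zero mode, substitution of $\bar\tau=I/2-\sigma$ gives
\begin{equation}\label{alpha}
A_{pq}(0)=1+\alpha_{pq},\qquad \alpha_{pq}=2\tr(\sigma_p\sigma_q)-\frac{2\varepsilon_p\varepsilon_q}{d+2}.
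\end{equation}

At order $G^2$ we omit the exchange of massive modes between different bodies. The KK vectors have no sources. What remains is four-dimensional gravity coupled to the moduli of the torus, with Einstein-frame masses $m_p$ that depend on the moduli. For such a theory the $G^2$ term is given by Eqs.~(2.19)--(2.21) of the second paper in \cite{DEF}. Adding it, we obtain
\begin{equation}\label{L}
\begin{aligned}
L={}&\sum_pm_p\Big(\frac{v_p^2}2+\frac{v_p^4}8\Big)+\sum_{p<q}L_{pq}\\
&-\frac{G^2}2\sum_p\sum_{q\ne p}\sum_{q'\ne p}\frac{m_pm_qm_{q'}}{r_{pq}r_{pq'}}
\big[(1+\alpha_{pq})(1+\alpha_{pq'})+\beta^p_{qq'}\big].
\end{aligned}
\end{equation}
In \cite{DEF}, $\alpha_{pq}$ is the scalar product of the gradients of $\ln m_p$ and $\ln m_q$ on the moduli space. Comparison of the Newtonian terms identifies it with \eqref{alpha}. The coefficient $\beta^p_{qq'}$ is the covariant Hessian of $\ln m_p$ contracted with the gradients of $\ln m_q$ and $\ln m_{q'}$. It depends on the elasticity of the body $p$, but it vanishes if $q$ or $q'$ is balanced.

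The Lagrange function of \cite{CEZ} corresponds to the zero mode of \eqref{L} with $\alpha_{pq}=2\varepsilon/(d+2)$ and $\beta^p_{qq'}=0$. By \eqref{alpha}, this is the coupling between a body with tension and a dust particle, for which $\sigma=I/2$. The difference arises because the geodesic action used in \cite{CEZ} omits the term $\frac12T^{AB}h_{AB}$. For a body with tension this term is of Newtonian order.

\section{Gravitational tests}

\noindent{\it PPN parameter $\gamma$}\medskip

The deflection and time delay of light are governed by $h_{00}+h_{11}$. By \eqref{far}, this equals $4Gm_p/r$ for every profile. The orbit of a body $q$ measures $G(1+\alpha_{pq})m_p$. The observed parameter is therefore
\begin{equation}
\gamma=\frac{1-\alpha_{pq}}{1+\alpha_{pq}} .
\end{equation}
For an orbiting dust particle we recover $\gamma-1\approx-4\varepsilon/(D-1)$, as in \cite{CEZ}. Suppose instead that the Sun and the planets have the same mean equation of state. Then
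\begin{equation}
\alpha_{pq}=2\tr\tilde\sigma^2+\frac{4\varepsilon^2}{d(d+2)},
\end{equation}
where $\tilde\sigma$ is the traceless part of $\sigma$. The Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} gives $\alpha_{pq}\lesssim1.3\times10^{-5}$ at two standard deviations. Hence
\begin{equation}
|\varepsilon|\lesssim1.8\times10^{-3}\sqrt{d(d+2)},\qquad (\tr\tilde\sigma^2)^{1/2}\lesssim2.6\times10^{-3}.
\end{equation}
In either case $\Sigma\approx-d/2$, and \eqref{dim} applies with this value. In the second case the bound on $\varepsilon$ is weaker than in \cite{CEZ}, but the whole matrix $\omega$ must be close to $-I/2$. The latent soliton condition $\Sigma=-d/2$ alone is then not sufficient.

\medskip\noindent{\it Perihelion and periastron shifts}\medskip

For balanced bodies at distances $r_{pq}\gg a$, Eq.~\eqref{L} is the Einstein-Infeld-Hoffmann Lagrange function. These shifts therefore take their GR values, however nonuniform the profiles are.

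\medskip\noindent{\it Newton's law at short distances}\medskip

For $d=1$ we can find the exact range of the static potential $U$ between balanced bodies. Equations \eqref{half} and \eqref{Apq} give $A_{pq}(\kk)=\nu_{p\kk}\nu^*_{q\kk}/3$ for $\kk\ne0$. The sum $\sum_\kk\nu_{p\kk}\nu^*_{q\kk}e^{-kr}$ is the average of the Poisson kernel
\[
\frac{\sinh(2\pi r/a)}{\cosh(2\pi r/a)-\cos(2\pi(y-y')/a)}
\]
with the weights $\nu_p(y)\nu_q(y')$. Taking the extreme values of the kernel, we find
\begin{equation}
\frac23+\frac13\tanh\frac{\pi r}a\;\le\;-\frac{rU}{Gm_pm_q}\;\le\;\frac23+\frac13\coth\frac{\pi r}a .
\end{equation}
The limits are reached when $\nu_p$ and $\nu_q$ are delta functions at opposite and at coincident points, respectively. The coefficient of the first Yukawa term $e^{-2\pi r/a}$ thus ranges over $[-2/3,\,2/3]$.

\section{Exact solutions}

It remains to show that the nonlinear Einstein equation does not restore uniform smearing. We give two constructions.

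\medskip\noindent{\it A static body of the least possible dimension}\medskip

Put $n=\lceil d/2\rceil$ and $X=\mathbb R^3\times\mathbb T^d$. Let $\Pi\subset X$ be the union of the $n$-dimensional coordinate subtori through the point ${\bf r}=0$, $y=0$. We call an object \emph{invariant} if it is preserved by $O(3)$ and by each reflection $y^A\to-y^A$. Let $\Omega$ be any bounded, connected, invariant neighbourhood of $\Pi$ with smooth boundary. It may be arbitrarily thin. All metrics and sources in this construction are invariant and independent of time, and their $0\mu$ components vanish.

\smallskip
\emph{Step 1: the source at lowest order.} For a set $Z$ of internal indices, let $\psi_Z$ be the indicator function of
\[
\{\,r<\ell,\ \ |y^B|<\ell\ \text{ for all }B\notin Z\,\},
\]
normalized to unit integral. Choose $\ell$ so small that these sets lie in $\Omega$ whenever $|Z|\le n$. Put
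\begin{equation}
t^{AA}=-\sum_{|Z|=n,\ Z\ni A}\psi_Z,\qquad M=2\binom{d-1}{n-1},
\end{equation}
and let the other $t^{\mu\nu}$ vanish. Then $\int t^{AA}=-M/2$. Also $\partial_\nu t^{\mu\nu}=0$, because $t^{AA}$ does not depend on $y^A$. Moreover,
\begin{equation}
\int\max_A|t^{AA}|\le\int\sum_{|Z|=n}\psi_Z=\frac{d}{2n}\,M\le M .
\end{equation}
For odd $d$ the last inequality is strict. For even $d$ the first is strict, since all the $\psi_Z$ overlap near the origin and each $A$ is missing from some $Z$. So there is a constant $b>0$ such that
\begin{equation}\label{seed}
t^{00}=\max_A|t^{AA}|+b\,{\bf 1}_\Omega
\end{equation}
has integral $M$. This source is balanced and obeys the DEC in $\Omega$ with the margin $b$. For $c\in\mathbb R^d$, let $t_c$ be obtained by adding $c_A\psi_{\{A\}}$ to each $t^{AA}$. It is still conserved in flat spacetime.

\smallskip
\emph{Step 2: conservation in a curved metric.} Fix $s>\max(12,D)$. We use the standard solvability of the traction problem of linear elasticity, which follows from Korn's inequality and the estimates of \cite{ADN}. If $f\in L^s(\Omega)$ is orthogonal to the Killing fields of the flat metric on $\Omega$, there is a $w\in W^{2,s}(\Omega)$ whose strain $E_{\mu\nu}=\partial_{(\mu}w_{\nu)}$ has divergence $f$ and zero normal components on $\partial\Omega$. The strain is unique, and $\|E\|_{W^{1,s}}\le C\|f\|_{L^s}$.

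An invariant Killing field vanishes near the origin, and hence on $\Omega$. Averaging over the symmetry group then shows that every invariant $f$ satisfies the orthogonality condition. Extend $E$ by zero and call it $\mathcal Bf$. Since $s>D$, this defines a bounded linear operator on invariant bounded fields supported in $\Omega$, with $\partial_\nu(\mathcal Bf)^{\mu\nu}=f^\mu$ in the sense of distributions on all of $X$.

For a metric $g$ and a small number $\lambda$, define $\mathcal T^{ij}=\sqrt{-g}\,T^{ij}$ by
\begin{equation}\label{matter}
\mathcal T^{00}=\lambda t^{00},\qquad
\mathcal T^{\mu\nu}=\lambda t_c^{\mu\nu}-(\mathcal Bf)^{\mu\nu},\qquad f^\mu=\Gamma^\mu_{jl}\mathcal T^{jl}.
\end{equation}
If $g$ is $C^1$-close to $\eta$, this linear equation has a unique bounded solution, given by a Neumann series. It vanishes outside $\Omega$ and depends smoothly on $(\lambda,c,g)$. By construction $\nabla_jT^{\mu j}=0$. The equation $\nabla_jT^{0j}=0$ holds because the fields are static.

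\smallskip
\emph{Step 3: the reduced Einstein equation.} Let $\xi^i=g^{jl}\Gamma^i_{jl}$ and consider
\begin{equation}\label{reduced}
R_{ij}-\nabla_{(i}\xi_{j)}=\kappa S_{ij}[T].
\end{equation}
The left side is $-\frac12g^{\mu\nu}\partial_\mu\partial_\nu g_{ij}$ plus terms quadratic in $\partial g$. Introduce Banach spaces with the norms
\begin{equation}
\|u\|_{\mathcal X}=\sum_{l=0}^2\big\|(1+r)^{l+3/4}\partial^lu\big\|_{L^s(X)},\qquad
\|f\|_{\mathcal Y}=\big\|(1+r)^{11/4}f\big\|_{L^s(X)} .
\end{equation}
The operator $\triangle:\mathcal X\to\mathcal Y$ is an isomorphism. On functions independent of $y$ this is the weighted isomorphism theorem in $\mathbb R^3$ \cite{Bartnik}, which applies because the decay rate $3/4+3/s$ lies between $0$ and $1$. On functions with zero torus average it follows from the exponential decay of the Green function and local $L^s$ estimates. By the Sobolev embedding, $u\in\mathcal X$ implies $u=O(r^{-3/4})$ and $\partial u=O(r^{-7/4})$.

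Put $g=\eta+\lambda u$. After division by $\lambda$, Eq.~\eqref{reduced} becomes
\begin{equation}\label{fix}
-\tfrac12\triangle u_{ij}=\kappa S_{ij}[t_c]+\lambda\,\mathcal R_{ij}(\lambda,c,u),
\end{equation}
where $S[t_c]$ is formed with $\eta$. The remainder consists of bounded terms supported in $\Omega$, and of terms $u\,\partial^2u$ and $\partial u\,\partial u$ multiplied by smooth functions of $\lambda u$. Thus $(1+r)^{7/2}\mathcal R\in L^s$, and $\mathcal R$ is a smooth map into $\mathcal Y\cap L^1$. We add $d$ conditions which remove the long-range perturbation of the torus:
\begin{equation}\label{charges}
\int_X\big(\kappa S_{AA}[t_c]+\lambda\mathcal R_{AA}\big)=0\qquad\text{for each }A .
\end{equation}
At $\lambda=0$ they read $c_A-(d+2)^{-1}\sum_Bc_B=0$, an invertible system which does not involve $u$. The derivative of \eqref{fix}, \eqref{charges} with respect to $(u,c)$ is therefore triangular and invertible. The implicit function theorem gives a solution for all small $\lambda$, with $c=O(\lambda)$. In $\Omega$ we have $T=\lambda(t+O(\lambda))$ uniformly. By \eqref{seed}, the DEC holds for small $\lambda>0$.

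\smallskip
\emph{Step 4: the gauge condition.} The contracted Bianchi identity holds weakly for $W^{2,s}$ metrics, by approximation. Together with \eqref{reduced} and the conservation of $T$, it shows that $\nabla_{(i}\xi_{j)}-\frac12g_{ij}\nabla_l\xi^l$ is divergence-free. We have $\xi^0=0$ and $\xi,\partial\xi\in L^2(X)$, so we may use $\xi$ as a test field:
\begin{equation}
\int_X\sqrt{-g}\,\Big[\nabla_{(i}\xi_{j)}\nabla^{i}\xi^{j}-\tfrac12(\nabla_l\xi^l)^2\Big]=0 .
\end{equation}
For the flat metric this integral equals $\frac12\int|\partial\xi|^2$. For our metric the difference is at most $C\lambda\int(|\partial\xi|^2+|\xi|^2/r^2)$. By Hardy's inequality in $\mathbb R^3$, this is at most $5C\lambda\int|\partial\xi|^2$. Hence $\xi=0$ for small $\lambda$, and $g$ solves the full equation \eqref{einstein}.

\smallskip
\emph{Step 5: the far field.} Outside the closure of $\Omega$, elliptic regularity makes $g$ smooth, and $g-\eta$ tends to zero at infinity with all its derivatives. The field $v=\partial_Ag$ belongs to $H^1$ and has zero torus average. Differentiating \eqref{reduced} at large $r$ gives $\triangle v=B_2\partial^2v+B_1\partial v+B_0v$, where the coefficients and their derivatives tend to zero.

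Fix $0<\zeta<2\pi/a$. Let $w=\chi(r)e^{\zeta\min(r,r_1)}$, where the cutoff $\chi$ is $0$ for $r<r_0$ and $1$ for $r>r_0+1$. Multiplying the equation by $w^2v$ and integrating by parts, we get
\begin{equation}
\|\partial(wv)\|_{L^2}^2\le\zeta^2\|wv\|_{L^2}^2+\delta(r_0)\,\|wv\|_{H^1}^2+C(r_0),
\end{equation}
where $\delta(r_0)\to0$ as $r_0\to\infty$, and neither constant depends on $r_1$. The Poincar\'e inequality on the torus gives $\|\partial(wv)\|_{L^2}\ge(2\pi/a)\|wv\|_{L^2}$. Taking $r_0$ large and then $r_1\to\infty$, we find $e^{\zeta r}v\in L^2$. By interior estimates, $g-\bar g$ and its derivatives are $O(e^{-\zeta r})$. The same is then true of the Ricci tensor of $\bar g$. Since $\zeta<2\pi/a$ is arbitrary, we can absorb powers of $r$ in such estimates.

By symmetry, $\bar g$ is the sum of a static spherically symmetric four-metric and $\sum_Ab_A(r)^2(dy^A)^2$. For this metric and each $A$,
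\begin{equation}
\sqrt{-\bar g}\;R^A{}_A=-\partial_\alpha\big(\sqrt{-\bar g}\,\bar g^{\alpha\beta}\partial_\beta\ln b_A\big).
\end{equation}
The flux of the vector in brackets through a sphere therefore converges exponentially fast. Its nonlinear part is $O(r^{-1/2})$, so the limit is proportional to $\int_X\triangle u_{AA}$. This vanishes by \eqref{fix} and \eqref{charges}. Hence $b_A=1+O(e^{-\zeta r})$, with derivatives, and the four-metric has an exponentially small Ricci tensor.

In terms of the area radius $R=r(1+o(1))$, write this four-metric as
\[
-e^{2\Phi}\Big(1-\frac{2Gm(R)}R\Big)dt^2+\Big(1-\frac{2Gm(R)}R\Big)^{-1}dR^2+R^2d\Omega_2^2 .
\]
Its $tt$ and $RR$ Einstein equations show that $m'$ and $\Phi'$ are exponentially small. Thus $\Phi\to0$ and $m(R)\to m$ exponentially fast. The flux of $u_{00}$ in \eqref{fix} gives $m=\lambda M+O(\lambda^2)>0$.

Finally, take $\kk\neq0$ along a coordinate axis. At $\lambda=0$ and large $r$, the coefficient of $Y_\kk$ in $u_{00}$ is
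\[
4G\int_XS_{00}[t]\,\cos(\kk y)\,\frac{\sinh kr}{kr}.
\]
It is invariant under static gauge transformations at this order. If it happens to vanish, a small invariant change of $t^{00}$ in $\Omega$ with zero integral makes it nonzero, and affects none of the steps above. By continuity this harmonic remains nonzero for small $\lambda$.

Therefore, \emph{for every $d\ge1$ and every $\Omega$ as above, there are exact static solutions of any sufficiently small positive mass whose matter obeys the DEC and vanishes outside $\Omega$. They have nonzero KK modes. At large distances they equal the Schwarzschild metric times a flat torus up to $O(e^{-\zeta R})$, for every $\zeta<2\pi/a$.} The metric is $C^1$ and locally $W^{2,s}$, and the energy-momentum tensor is bounded. In particular $\beta=\gamma=1$, and all higher coefficients in $1/R$ also have their GR values. By \eqref{dim}, the dimension $\lceil d/2\rceil$ cannot be lowered for weakly gravitating bodies.

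\medskip\noindent{\it Moving bodies}\medskip

The second construction allows any number of bodies and strong fields. As in \cite{GW}, we add a short-scale term to a metric and read off the source. Let $\hat g$ be a smooth solution of four-dimensional GR with a perfect fluid tensor $\hat T$, whose density and pressure satisfy $0\le3\hat p\le2\hat\rho$. Let $(\rho,\tau)$ be a smooth balanced profile obeying \eqref{div} and $-\rho I<\tau<\rho I$. Every balanced profile obeying \eqref{div} and the DEC is a limit of these: smooth it and mix in a little of the uniform profile. Put
\begin{equation}
\Theta_1=\rho\,\hat T\oplus\big[-(\hat\rho-3\hat p)\,\tau\big],
\end{equation}
and let $\Theta_0$ be the same expression with $\rho=1$, $\tau=I/2$. The product metric $g_0=\hat g+dy^Ady^A$ has the Einstein tensor $8\pi G\Theta_0$, which obeys the DEC.

Choose a smooth function $0\le\chi(x)\le1$ on the four-dimensional spacetime, with compact support in $\{\hat\rho>0\}$. It may equal $1$ on any prescribed compact part of this region. Since $\Theta_1-\Theta_0$ has zero torus average, there is a unique $\tilde H_{ij}(x,y)$ with zero average such that
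\begin{equation}
\partial_A\partial_A\tilde H_{ij}=-16\pi G\chi\,(\Theta_1-\Theta_0)_{ij}.
\end{equation}
By \eqref{div}, $\partial_A\tilde H_{Aj}=0$. Put $H=\tilde H-g_0\tr_{g_0}\tilde H/(d+2)$. On the torus with periods $\lambda a_A$, consider
\begin{equation}
g=g_0+\lambda^2H(x,y/\lambda).
\end{equation}
The perturbation and its first derivatives are $O(\lambda)$. So are its second derivatives, unless both are internal. Using $\partial_A\tilde H_{Aj}=0$, we find that the Einstein tensor of $g$ is
\begin{equation}
8\pi G\big[(1-\chi)\Theta_0+\chi\,\Theta_1(x,y/\lambda)\big]+O(\lambda),
\end{equation}
where the remainder vanishes outside the support of $\chi$. On that compact set, the energy density of the tensor in brackets strictly exceeds the absolute values of all its principal pressures. So the DEC holds everywhere for small $\lambda$.

Therefore, \emph{for a sufficiently small torus, every such many-body solution of GR is reproduced by bodies which obey the DEC and have the prescribed nonuniform profile, up to $O(\lambda)$, where $\chi=1$.} Their exterior metric, and hence their orbital motion, is exactly that of GR.

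\section{Summary}

We have considered KK models with toroidal compactification without imposing a pointwise equation of state in the internal space. The Lagrange function \eqref{L} describes bodies with arbitrary profiles, and contains all KK modes at first order in $G$. The tests at large distances constrain only the mean tension. For bodies with a common mean equation of state, they require $\omega\approx-I/2$.

Tension does limit localization, and the inequality \eqref{main} gives the sharp rate. A body with $\Sigma=-d/2$ must extend on average along half of the internal dimensions. A balanced static body has KK amplitudes of at most $1/2$. The dimension bound holds for static sources on Ricci-flat internal spaces too. Exact solutions with a Schwarzschild far field exist with matter arbitrarily close to a set of dimension $\lceil d/2\rceil$. The uniform smearing and the absence of KK modes found in \cite{CEZ,CEZ2} are thus consequences of the equation of state adopted there.

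As in those papers, matter is described here by its energy-momentum tensor. We have not derived the required relativistic tension from a model of ordinary matter, and we have not studied the stability of the solutions. Both questions require a constitutive law.

\begin{thebibliography}{99}
\bibitem{KK} Th. Kaluza, Sitzungsber. Preuss. Akad. Wiss. (1921) 966; O. Klein, Z. Phys. 37 (1926) 895.
\bibitem{ADD} N. Arkani-Hamed, S. Dimopoulos, G. Dvali, Phys. Lett. B 429 (1998) 263.
\bibitem{KS} A. Kehagias, K. Sfetsos, Phys. Lett. B 472 (2000) 39.
\bibitem{EZ1} M. Eingorn, A. Zhuk, Class. Quant. Grav. 27 (2010) 205014.
\bibitem{EZ2} M. Eingorn, A. Zhuk, Phys. Rev. D 83 (2011) 044005.
\bibitem{EZ3} M. Eingorn, O. de Medeiros, L. Crispino, A. Zhuk, Phys. Rev. D 84 (2011) 024031.
\bibitem{CEZ} A. Chopovsky, M. Eingorn, A. Zhuk, \emph{Many-body problem in Kaluza-Klein models with toroidal compactification}, arXiv:1302.0501.
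\bibitem{CEZ2} A. Chopovsky, M. Eingorn, A. Zhuk, \emph{Kaluza-Klein multidimensional models with Ricci-flat internal spaces: the absence of the KK particles}, arXiv:1311.0220.
\bibitem{CEZ3} A. Chopovsky, M. Eingorn, A. Zhuk, \emph{Problematic aspects of Kaluza-Klein excitations in multidimensional models with Einstein internal spaces}, arXiv:1402.1340.
\bibitem{Gubser} S. S. Gubser, Class. Quant. Grav. 19 (2002) 4825.
\bibitem{HNO} T. Harmark, V. Niarchos, N. A. Obers, \emph{Instabilities of black strings and branes}, arXiv:hep-th/0701022.
\bibitem{Traschen} J. Traschen, \emph{A positivity theorem for gravitational tension in brane spacetimes}, arXiv:hep-th/0308173.
\bibitem{DEF} T. Damour, G. Esposito-Far\`ese, Class. Quant. Grav. 9 (1992) 2093; \emph{Testing gravity to second post-Newtonian order: a field-theory approach}, arXiv:gr-qc/9506063.
\bibitem{KT} E. W. Kolb, M. S. Turner, \emph{The Early Universe}, Addison-Wesley (1990).
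\bibitem{Strominger} A. Strominger, Nucl. Phys. B 451 (1995) 96.
\bibitem{AS} L. Ambrosio, H. M. Soner, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997) 27.
\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, arXiv:1811.01847.
\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael-Simon inequality}, arXiv:2609.34573.
\bibitem{ABS} L. Andersson, R. Beig, B. G. Schmidt, Comm. Pure Appl. Math. 61 (2008) 988.
\bibitem{Hamilton} R. S. Hamilton, Comm. Anal. Geom. 1 (1993) 113.
\bibitem{Nash} J. Nash, Ann. Math. 63 (1956) 20.
\bibitem{Cassini} B. Bertotti, L. Iess, P. Tortora, Nature 425 (2003) 374.
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Comm. Pure Appl. Math. 17 (1964) 35.
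\bibitem{Bartnik} R. Bartnik, Comm. Pure Appl. Math. 39 (1986) 661.
\bibitem{GW} S. R. Green, R. M. Wald, Phys. Rev. D 87 (2013) 124037.
\end{thebibliography}

\end{document}
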